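\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\ba}{{\bf a}}
\newcommand{\be}{{\bf e}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sg}{\langle s\rangle}
\begin{document}

\title{{\bf Integrable hydrodynamics with non-closed vortex lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-dimensional hydrodynamics with the Hamiltonian
${\cal H}=\int|\Om|d{\bf r}$ was integrated by Kuznetsov and Ruban under the
assumption that all vortex lines are closed. For periodic fields without zeros
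this assumption is removed and replaced by a necessary and sufficient
condition. It is shown that each symplectic leaf of the Poisson bracket is of
one of two kinds. If neighbouring vortex lines separate at most as a power of
their length, then every smooth field on the leaf generates, locally in time, a
unique smooth flow. This flow is built from solutions of the nonlinear
Schr\"odinger equation on individual lines. On all other leaves a generic
smooth field generates no classical flow on any time interval. For analytic
fields a classical flow is constructed for arbitrary topology, chaotic lines
included. It is also shown that in the presence of a hyperbolic closed line
analyticity cannot be weakened to any Gevrey class.
\end{abstract}

\section{Introduction}

The Hamiltonian theory of three-dimensional vortex motion of arbitrary topology
goes back to Arnold \cite{arnold}. With the noncanonical Poisson bracket of
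Ref.~\cite{KM}, a Hamiltonian ${\cal H}$ generates for a solenoidal field $\Om$
the equation
\begin{equation}\label{gen}
\Om_t=\curl\left[\curl\frac{\delta{\cal H}}{\delta\Om}\times\Om\right].
\end{equation}
When ${\cal H}$ is the kinetic energy this is the Euler equation. The bracket is
degenerate, and the motion is confined to its symplectic leaves.

Kuznetsov and Ruban \cite{KR98,KR} parametrized the leaf containing a field
$\Om_0$ by mappings ${\bf r}=\bR(\ba)$,
\begin{equation}\label{vlr}
\Om(\bR)=\frac{(\Om_0\cdot\nabla_{\ba})\bR}{J},\qquad J=\det D\bR,
\end{equation}
and found a variational principle on each leaf. By means of this vortex line
representation they integrated the system with ${\cal H}=\int|\Om|d{\bf r}$,
\begin{equation}\label{model}
\Om_t=\curl[\curl\bt\times\Om],\qquad \bt=\Om/|\Om|.
\end{equation}
Assuming the vortex lines to be closed, they split ${\cal H}$ into the lengths
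of independent loops. The motion of a loop reduces to the nonlinear
Schr\"odinger equation (NLSE) by the Hasimoto transformation \cite{Hasimoto}.
Under the same assumption they later described the collapse which occurs when
$J$ vanishes \cite{KR00}.

Closed lines, however, are exceptional. A line of a solenoidal field may wind on
a torus or wander through a volume, and then the NLSE has to be solved on the
whole axis with data which are neither decaying nor periodic. This in itself is
no obstacle: a local theory for such data is available \cite{BO} (for recent
global results see \cite{Klaus,KWXZ}). The difficulty is to assemble the
independently moving lines into a differentiable field. To our knowledge it has
not been determined when this can be done.

For other dispersive equations it is known that short waves can destroy
solvability. The method of wave packets goes back to Mizohata
\cite{Mizohata}. Jeong and Oh \cite{JO,JO2} combined it with a duality argument
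and proved, in particular, ill-posedness of electron MHD near fields vanishing
on a surface. Kondo and Okamoto \cite{KO} applied it on shrinking time intervals
to semilinear Schr\"odinger equations. We borrow these tools, together with the
category argument familiar in problems with loss of derivatives \cite{GG}. The
obstruction found below is of a different nature, since the field has no zeros
and the motion of every single line is well posed.

In the present paper we find exactly those leaves on which (\ref{model}) is
solvable. All fields are assumed solenoidal, $2\pi$-periodic in each coordinate
and nowhere zero, and ``smooth'' means $C^\infty$. A solution on $[0,T]$ is
called {\it classical} if $\Om$, $\Om_t$ and the space derivatives of $\Om$ up
to second order are continuous. The {\it leaf} of a smooth field $\Om_0$ consists
of the fields (\ref{vlr}) with $\bR=\ba+\bh(\ba)$, where $\bh$ is smooth and
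periodic and $J>0$. These $\bh$ form an open subset of a Fr\'echet space. A
property is {\it generic} on the leaf if it fails only for a set of $\bh$ of the
first Baire category.

Let $\varphi^s$ be the shift along the lines of $\Om_0$ by the arc length $s$,
that is, the flow of $\bt_0=\Om_0/|\Om_0|$. The separation of neighbouring lines
is measured by
\begin{equation}\label{G}
G(L)=\max\left\{|(D\varphi^s(\ba)\boldsymbol\xi)_\perp|:\ |s|\le L,\
|\boldsymbol\xi|=1,\ \ba\ \mbox{arbitrary}\right\},
\end{equation}
where $\perp$ denotes the component normal to the line. The decisive condition
is that for some $C$ and $m$
\begin{equation}\label{poly}
G(L)\le C(1+L)^m\qquad\mbox{for all } L\ge0 .
\end{equation}
It holds either for all fields of a leaf or for none. We prove that a classical
solution is always unique, and establish the following statements.

\medskip
(A) {\it If (\ref{poly}) holds, then every field of the leaf is the initial
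value of a smooth solution of (\ref{model}) on some interval $[0,T]$.}

(B) {\it If (\ref{poly}) fails, then a generic field of the leaf is not the
initial value of a classical solution on any interval $[0,T]$.}

(C) {\it If $\Om_0$ is real analytic, then, whatever its topology, for every
$k\ge2$ there is a solution of class $C^k$ with the initial value $\Om_0$ on
some interval $[0,T_k]$.}

(D) {\it If an analytic $\Om_0$ has a hyperbolic closed line, then for every
$\sigma>1$ its leaf contains fields of the Gevrey class of index $\sigma$,
arbitrarily close to $\Om_0$, for which no classical solution exists.}

\medskip
The solutions in (A) and (C) are obtained line by line from the NLSE and possess
its whole series of integrals. The case of closed lines belongs to (A), with
bounded $G$. Statement (B) shows that no further extension to a whole leaf is
possible: on the remaining leaves the Hamiltonian equations of \cite{KR} have no
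classical trajectory through a generic point.

The mechanism is simple. A bending wave with wave number $N$ runs along a line
with the velocity $2N$. In an arbitrarily short time it therefore arrives from
distances at which neighbouring lines have already gone far apart, and brings
with it a transverse gradient amplified by the factor $G(2Nt)$. The amplitudes
of short waves in a smooth field fall faster than any power of $N$, but in
general no faster than that.

\section{General remarks}

We begin with the reduction of (\ref{model}) to separate lines, which we need
for lines of any type and for solutions which are only classical. Below
$\sg=1+|s|$, the scalar product of complex vectors is bilinear, and $C$ denotes
various constants.

Introduce the curvature vector $\bk=(\bt\cdot\nabla)\bt$ and the vector
$\bw=\bt\times\bk$. Since $\curl\bt=\bw+(\bt\cdot\curl\bt)\bt$,
Eq.~(\ref{model}) is equivalent to
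\begin{equation}\label{frozen}
\Om_t=\curl[\bw\times\Om].
\end{equation}
For a classical solution $\bw$ has a continuous gradient. Hence the problem
$\bR_t=\bw(\bR,t)$, $\bR(\ba,0)=\ba$ defines a $C^1$ diffeomorphism, and
(\ref{frozen}) integrates to (\ref{vlr}). The vector $\bw$ is orthogonal to both
$\bt$ and $\bk$, so that $\bt\cdot(\bt\cdot\nabla)\bw=0$ and the lines are not
stretched. Consequently, for each $\ba$ the curve
$\bg(s,t)=\bR(\varphi^s\ba,t)$, $-\infty<s<\infty$, is a vortex line with the
arc length $s$, and
\begin{equation}\label{lia}
\bg_t=\bg_s\times\bg_{ss}.
\end{equation}

We use the Hasimoto transformation in the form which allows zeros of curvature
\cite{Koiso}. Complete $\bt$ to a right-handed orthonormal frame
$\bt,\be_1,\be_2$, transported parallelly along the line, and put
$\be=\be_1+i\be_2$, $\psi=\bk\cdot\be$. Then
\begin{equation}\label{frames}
\bg_s=\bt,\qquad \bt_s=\re(\bar\psi\be),\qquad \be_s=-\psi\bt=\bw\times\be ,
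\end{equation}
and $[\bt\times{\bf V}]\cdot\be=i{\bf V}\cdot\be$ for any vector ${\bf V}$. The
time derivative has the form $\be_t=-q\bt+i\Gamma\be$, with $q=\bt_t\cdot\be$
and real $\Gamma$. Equality of the mixed derivatives gives
$\psi_t=q_s+i\Gamma\psi$ and $\Gamma_s=\im(\bar\psi q)$. By (\ref{lia}),
$q=i\psi_s$, and the rotation of the frame at $s=0$ can be chosen so that
$\Gamma=|\psi|^2/2$. As a result,
\begin{equation}\label{nls}
\psi_t=i\left(\psi_{ss}+\tfrac12|\psi|^2\psi\right),
\end{equation}
\begin{equation}\label{framet}
\bg_t=\re(\overline{i\psi}\,\be),\qquad \bt_t=\re(\overline{i\psi_s}\,\be),\qquad
\be_t=-i\psi_s\bt+\tfrac i2|\psi|^2\be .
\end{equation}
For a classical solution $\bt$ has only two derivatives in $s$. In this case the
identities containing $q$ and $\Gamma$ are first written for $\bt$ smoothed in
$s$ and normalized. In the limit (\ref{framet}) holds pointwise and (\ref{nls})
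in the sense of distributions. Conversely, for a smooth solution of (\ref{nls})
the systems (\ref{frames}) and (\ref{framet}) are compatible and give a solution
of (\ref{lia}).

A solution of (\ref{nls}) with continuous bounded $\psi$ and $\psi_s$ is
determined by its initial value. Indeed, let $y$ be the difference of two such
solutions and $E_r=\int|y|^2e^{-|s|/r}ds$. Integration by parts gives
\[
\frac{dE_r}{dt}\le CE_r+\frac2r\int|y||y_s|e^{-|s|/r}ds\le (C+1)E_r+\frac{C'}r .
\]
If $y$ vanishes initially, then $E_r=O(1/r)$. Since $E_r$ increases with $r$, we
get $y=0$. The ordinary equations (\ref{framet}) at $s=0$ then determine
$\bR(\ba,t)=\bg(0,t)$. Thus, a classical solution of (\ref{model}) is unique.

Consider now neighbouring lines. The derivative of $\bg$ with respect to $\ba$
in a direction $\boldsymbol\xi$,
\begin{equation}\label{jac}
\bY(s,t)=D\bR(\varphi^s\ba,t)\,\bY_0(s),\qquad
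\bY_0(s)=D\varphi^s(\ba)\boldsymbol\xi,
\end{equation}
will be called a Jacobi field. Its derivatives $\bY_s=(\bY\cdot\nabla)\bt$,
$\bY_{ss}=(\bY\cdot\nabla)\bk$ and $\bY_t=(\bY\cdot\nabla)\bw$ are continuous,
and
\[
\bY_t=\bY_s\times\bt_s+\bt\times\bY_{ss},\qquad \bY_s\cdot\bt=0 .
\]
Write $\bY=\re(\bar\eta\be)+\beta\bt$, so that $|\eta|=|\bY_\perp|$. Then
$\beta_s=\re(\bar\psi\eta)$ and $\bY_t\cdot\be=i(\eta_s+\beta\psi)_s$. In the sum
$\eta_t=\bY_t\cdot\be+\bY\cdot\be_t$ the terms $\pm i\beta\psi_s$ cancel, and
there remains the local equation
\begin{equation}\label{lin}
\eta_t=i\left(\eta_{ss}+|\psi|^2\eta+\tfrac12\psi^2\bar\eta\right).
\end{equation}

Denote by ${\cal F}_n$ the set of smooth initial fields having on $[0,1/n]$ a
classical solution for which $|\Om|\ge1/n$, while $\Om$ and its first two space
derivatives are bounded by $n$. Every smooth field which admits a classical
solution belongs to some ${\cal F}_n$. On ${\cal F}_n$ the gradient of $\bw$,
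and hence $D\bR$, is bounded. Since $D\bR$ takes $\bt_0$ into $\bt$,
Eq.~(\ref{jac}) gives
\begin{equation}\label{apriori}
|\eta(s,t)|\le C_n|\eta(s,0)|,\qquad 0\le t\le 1/n .
\end{equation}
This restriction is pointwise in $s$, whereas (\ref{lin}) carries waves along
the line. Statements (B) and (D) come from the conflict between the two.

We shall also use three properties of $G$. Since $D\varphi^s$ preserves
$\bt_0$, we have $G(L+L')\le G(L)G(L')$. The equation for $\beta$ gives
\begin{equation}\label{full}
|D\varphi^s|\le C\sg\, G(|s|).
\end{equation}
Finally, a mapping (\ref{vlr}) takes lines into lines and changes lengths and
normal displacements by bounded factors. The new function $G$ is therefore at
most $CG(CL)$, so that (\ref{poly}) is a property of the leaf.

\section{Dynamics of an infinite vortex line}

To differentiate $\psi$ with respect to the marker $\ba$ we need estimates for
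perturbations which grow along the line. Two cases will be treated together.
In the {\it smooth case} we put $\omega(x)=\ln(1+|x|)$, and in the {\it analytic
case} $\omega(x)=|x|$. Both functions are subadditive.

Introduce the Fourier transform with the window $g(s)=e^{-s^2/2}$ and the norm
with a weight $m(x,\xi)$:
\[
\hat f(x,\xi)=\int f(s)g(s-x)e^{-i\xi s}ds,\qquad
\|f\|_m=\int\sup_x\,m(x,\xi)|\hat f(x,\xi)|\,d\xi .
\]
For $m=\exp[\rho\omega(\xi)-\lambda\omega(x)]$, $\rho\ge0$, this norm is denoted
by $\|f\|_{\rho,\lambda}$. The parameter $\rho$ measures smoothness and
$\lambda$ the permitted growth. The norm $\|f\|_{0,0}$ is that of the
modulation space $M^{\infty,1}$ used in \cite{BO}. Fourier inversion gives
\begin{equation}\label{emb}
|\partial_s^jf(s)|\le Ce^{\lambda\omega(s)}\|f\|_{\rho,\lambda},
\end{equation}
for $j\le\rho$ in the smooth case, and for all $j$ if $\rho>0$ in the analytic
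case. Conversely, integration by parts in the smooth case (with integer $\rho$)
and a shift of the contour in the analytic case give, respectively,
\begin{equation}\label{conv}
\|f\|_{\rho,\lambda}\le C\max_{j\le\rho+2}\sup_s\frac{|\partial_s^jf|}{\sg^{\lambda}},
\qquad
\|f\|_{\rho,\lambda}\le C\sup_{|\im s|\le2\rho}e^{-\lambda|\re s|}|f| .
\end{equation}

Three standard properties of the transform are needed.

i) If $g$ is replaced by another window $g'$, the modulus of the new transform is
bounded by a constant times the convolution of $|\hat f|$ with the modulus of
the $g'$-transform of $g$ (\cite{Gr}, Lemma 11.3.3). For $g'=e^{-s^2/4}$, and for
$g'=e^{-it\partial_s^2}g$ with $0\le t\le1$, this kernel is at most
$Ce^{-c(x^2+\xi^2)}$. All our weights change under shifts by at most an
exponential factor, so such a replacement costs only a constant in the norm.

ii) The transform of a product is $1/2\pi$ times the convolution in $\xi$ of the
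transforms of the factors, taken with the window $e^{-s^2/4}$. Therefore
\begin{equation}\label{prod}
\|f_1f_2\|_{\rho,\lambda_1+\lambda_2}\le
C\|f_1\|_{\rho,\lambda_1}\|f_2\|_{\rho,\lambda_2}.
\end{equation}

iii) The transform of $e^{it\partial_s^2}f$ at the point $(x,\xi)$ equals in
modulus the transform of $f$, with the window $e^{-it\partial_s^2}g$, at the
point $(x-2t\xi,\xi)$.

Thus, the functions with finite $\|f\|_{\rho,0}$ form a Banach algebra on which
the free evolution is bounded. By the contraction principle, Eq.~(\ref{nls}) has
in this algebra a bounded solution on an interval $[0,T]$ determined by
$\|\psi_0\|_{\rho,0}$, and this solution depends smoothly on its initial value
$\psi_0$. We always take $T\le1/2$. In the smooth case
$(1+|\xi+\xi'|)^\rho\le C(1+|\xi|)^\rho+C(1+|\xi'|)^\rho$, so the cubic term is
bounded by $C\|\psi\|_{0,0}^2\|\psi\|_{\rho,0}$. By Gronwall's inequality, $T$
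can then be chosen to depend only on $\|\psi_0\|_{0,0}$, for all $\rho$ at once.

Consider next the linear equation
\begin{equation}\label{y}
y_t=iy_{ss}+Uy+W\bar y+F ,
\end{equation}
with $y,U,W,F$ bounded in the norm $\|\cdot\|_{0,0}$. Its solution is the sum of
the Picard series. For $\lambda\ge0$ we estimate this series with the
time-dependent weight
\[
m_t(x,\xi)=\exp\left[\rho\,\omega(\xi)-\lambda\,\omega(|x|+2t|\xi|)\right].
\]
Put $\nu=1$ in the smooth case and $\nu=2T$ in the analytic case, so that
$\omega(2t\xi)\le\nu\omega(\xi)$. The triangle inequality gives, for $t'\le t$,
\[
m_t(x,\xi)\le m_{t'}(x-2(t-t')\xi,\xi),\qquad
m_t(x,\xi+\xi')\le m_t(x,\xi)\,e^{(\rho+\nu\lambda)\omega(\xi')} .
\]
By the first inequality and iii), the free evolution from $t'$ to $t$ is bounded
from the $m_{t'}$-norm to the $m_t$-norm. By the second inequality and ii),
multiplication by $U$ is bounded in the $m_t$-norm by
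$C\|U\|_{\rho+\nu\lambda,0}$, and similarly for $W$. Complex conjugation
preserves the norm. Hence the Picard series converges like an exponential one.
Since $\exp[(\rho-\nu\lambda)\omega(\xi)-\lambda\omega(x)]\le m_t\le m_0$, we
arrive, for $\rho\ge\nu\lambda$, at the estimate
\begin{equation}\label{key}
\|y(t)\|_{\rho-\nu\lambda,\lambda}\le
C\Bigl(\|y(0)\|_{\rho,\lambda}+\sup_{t}\|F\|_{\rho,\lambda}\Bigr).
\end{equation}
Here $C$ depends only on $\rho,\lambda$ and on the bounds for $U$ and $W$ in the
norm $\|\cdot\|_{\rho+\nu\lambda,0}$. Thus, power growth along the line costs a
finite number of derivatives, and exponential growth costs a part of the
analyticity strip proportional to time.

The difference of two solutions $\psi,\psi'$ of (\ref{nls}) obeys (\ref{y}) with
$F=0$. Let their initial values, with derivatives up to fourth order, be bounded
by a fixed constant. Taking $\rho=\lambda=1$ in the smooth case we obtain from
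(\ref{emb}), (\ref{conv}) and (\ref{key}) that on a fixed time interval
\begin{equation}\label{stab}
\max_{j\le3}|\partial_s^j(\psi_0'-\psi_0)|\le\Delta\sg\ \mbox{ for all } s
\quad\Longrightarrow\quad |\psi'-\psi|\le C\Delta\sg .
\end{equation}

\section{Integrable hydrodynamics with non-closed lines}

Let the initial field $\Om_0$ either satisfy (\ref{poly}) (the smooth case) or
be analytic (the analytic case). Choose locally a smooth normal frame
$\be(\ba)$. By (\ref{frames}), the frame on the line through $\ba$ is
$O(s,\ba)\be(\ba)$, where the orthogonal matrix $O$ solves
$O_s=\bw_0(\varphi^s\ba)\times O$, $O(0,\ba)=1$. Therefore
\begin{equation}\label{psi0}
\psi_0(s+\zeta;\ba)=\boldsymbol\Psi(\zeta,\varphi^s\ba)\cdot O(s,\ba)\be(\ba),
\qquad
\boldsymbol\Psi(\zeta,{\bf b})=O(\zeta,{\bf b})^{-1}\bk_0(\varphi^\zeta{\bf b}).
\end{equation}
The function $\boldsymbol\Psi$ is smooth and periodic in ${\bf b}$. In the
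analytic case it is holomorphic for $|\zeta|\le2r$, with some $r>0$, and for
${\bf b}$ in a fixed complex neighbourhood of the real space.

The matrix $D\varphi^s$ is bounded by $Ce^{C\omega(s)}$. This follows from
(\ref{full}) in the smooth case and from Gronwall's inequality in the analytic
one. Each higher $\ba$-derivative of $\varphi^s$ solves a linear equation with
the propagator $D\varphi^{s-s'}$ and a source polynomial in the lower
derivatives. The derivatives of $O$ solve similar equations with an orthogonal
propagator. By induction all of them have bounds of the same form. Hence, by
(\ref{psi0}) and (\ref{conv}), for each $K$ there is $\lambda$ such that
\begin{equation}\label{data}
\|\partial_{\ba}^\alpha\psi_0\|_{\rho,|\alpha|\lambda}\le C,\qquad|\alpha|\le K,
\end{equation}
for every $\rho$ in the smooth case and for $\rho=r$ in the analytic case.

To justify differentiation, replace $\psi_0$ by $e^{-s^2/n^2}\psi_0$, $n\ge1$.
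By (\ref{prod}) the bounds (\ref{data}) persist uniformly in $n$. For fixed $n$
the new data depend smoothly on $\ba$ in the norm $\|\cdot\|_{\rho,0}$, because
the Gaussian suppresses any exponential growth. The corresponding solutions
$\psi_n$ exist on a common interval $[0,T]$, are uniformly bounded in this
norm, and are smooth in $\ba$.

The derivative $y=\partial_{\ba}^\alpha\psi_n$ of order $j=|\alpha|\ge1$
satisfies (\ref{y}) with $U=i|\psi_n|^2$ and $W=i\psi_n^2/2$. The source $F$ is a
sum of triple products of lower derivatives of $\psi_n,\bar\psi_n$ whose orders
add up to $j$. Applying (\ref{prod}) and (\ref{key}) successively for
$j=1,\dots,K$, we find, uniformly in $n$,
\begin{equation}\label{ind}
\|\partial_{\ba}^\alpha\psi_n(t)\|_{\rho_j,\,j\lambda}\le C,\qquad
\rho_j=\rho_{j-1}-\nu j\lambda .
\end{equation}
In the smooth case $\rho_0$ is arbitrarily large and $T$ does not depend on $K$.
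In the analytic case we take $\rho_0=r/2$ and reduce $T$ so that
$\nu\lambda K^2\le r/4$. Then $\rho_K\ge r/4$ and $\rho_0+\nu K\lambda\le r$, as
(\ref{key}) requires.

The bounds (\ref{ind}) control the $s$-derivatives by (\ref{emb}), and then the
$t$-derivatives by the equation. By the Arzel\`a--Ascoli theorem a subsequence
of $\psi_n$ converges locally to the solution $\psi(s,t;\ba)$ of (\ref{nls})
with the initial value $\psi_0$. This solution is of class $C^{K-1}$ in all
variables.

Now integrate (\ref{frames}), (\ref{framet}) and put $\bR(\ba,t)=\bg(0,t)$. This
mapping is also of class $C^{K-1}$. By the uniqueness proved in Section 2, it
does not depend on the choice of $\be(\ba)$, the difference $\bR-\ba$ is
periodic, and $\bR(\varphi^s\ba,t)=\bg(s,t)$. The last equality says that all
markers on one line give the same motion of that line.

Initially $J=1$, so $J>0$ on some time interval. There $\bR$ is a covering of
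the torus of degree one, that is, a diffeomorphism. Define $\Om$ by
(\ref{vlr}). This field is of class $C^{K-2}$ and is frozen into the motion with
the velocity $\bR_t$. Its lines are the curves $\bg$, so by (\ref{lia}) this
velocity equals $\bw$, and (\ref{frozen}) is satisfied.

Thus, statement (A) is proved, since in the smooth case $K$ is arbitrary and the
time interval does not depend on it. Statement (C) follows with $K=k+2$.

The integrals of the NLSE diverge on an infinite line, but they survive as
volume integrals. Let $Q_t=P_s$ be a local conservation law of (\ref{nls}),
polynomial and invariant under phase rotations. The values of $Q$ and $P$ at
$s=0$ are periodic functions of $\ba$, and $Q_t=(\bt_0\cdot\nabla_{\ba})P$. Since
$\Om_0$ is solenoidal and $|\Om|d{\bf r}=|\Om_0|d\ba$, the integral
$\int Q|\Om|d{\bf r}$ over the periodicity cell is constant. With
$\bk'=(\bt\cdot\nabla)\bk$, the first densities are
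\[
Q=1,\qquad |\bk|^2,\qquad \bt\cdot[\bk\times\bk'],\qquad
|\bk'|^2-\tfrac54|\bk|^4 .
\]

Let us give examples for (A). If all lines are closed, then by Epstein's theorem
\cite{Epstein} they are the orbits of a smooth circle action, and $G$ is bounded.
A constant field with rationally independent components has $G=1$, although
each of its lines is dense in the cell. For a field $(a(z),b(z),0)$, in
particular for the helical field $(\sin z,\cos z,0)$, the function $G$ grows at
most linearly. Statement (A) applies to arbitrary smooth deformations
(\ref{vlr}) of all these fields.

\section{Rapidly separating lines}

Suppose now that a smooth field $\Om_0$ violates (\ref{poly}). Denote by
$\Om^{\bh}$ its image (\ref{vlr}) under the mapping $\ba+\bh(\ba)$. Fix integers
$n,K\ge1$. We shall construct $\bh$, arbitrarily small in $C^K$, such that
neither $\Om^{\bh}$ nor any field sufficiently $C^\infty$-close to it belongs to
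${\cal F}_n$.

For a large length $L$ put
\begin{equation}\label{par}
N=L^2,\qquad \mu=N^7,\qquad \varepsilon=\mu^{-K},\qquad M=14K+1,
\end{equation}
so that $L^{-M}=\varepsilon/L$. All constants below are independent of $L$. Since
(\ref{poly}) fails, there are arbitrarily large $L$ with $G(L)\ge L^M$. Reducing
$L$ if necessary, we may assume that the maximum in (\ref{G}) is attained at
$|s|=L$. Let it be attained at $s=-L$; the other case differs only in the
direction of the wave constructed below. We thus have a line $\bg_0(s)$, with a
frame $\be_0(s)$ and a Jacobi field $\bY_0(s)$, for which
\begin{equation}\label{choice}
|\eta_0(0)|=1,\qquad |\eta_0(-L)|=G\ge L/\varepsilon,\qquad
|\eta_0(s)|\le CG\ \ \mbox{for } |s|\le L+2,
\end{equation}
where $G=G(L)$.

Near the point $\bg_0(-L)$ introduce coordinates $\theta,y_1,y_2$ by
\[
{\bf r}=\varphi^\theta\bigl(\bg_0(-L)+y_1{\bf n}_1+y_2{\bf n}_2\bigr).
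\]
Here ${\bf n}_1,{\bf n}_2$ are orthonormal normals to the line, with ${\bf n}_1$
directed along $\bY_{0\perp}(-L)$. By compactness these are coordinates, with
uniformly bounded derivatives, in a box $|\theta|,|y_i|\le d$ of a fixed size
$d<1$. In the box $\bt_0\cdot\nabla=\partial_\theta$. On its central segment
$y=0$ we have $s=\theta-L$ and $(\bY_0\cdot\nabla)y_1=G$. The line $\bg_0$ may
cross the box many other times. Fix a smooth real function $b(\theta)$ with
$b(0)=1$, supported in $|\theta|\le d/2$.

First we construct a test wave which runs from $s=-L$ to $s=0$ in the time
$t_*=L/2N=1/2L$. Let $\psi$ be the solution of (\ref{nls}) for the line $\bg_0$.
By Section 3 it exists on a fixed interval, with all derivatives bounded,
whether or not (\ref{model}) is solvable. Write (\ref{lin}) for this $\psi$ as
$\hat{\cal L}\eta=0$, where
$\hat{\cal L}u=u_t-i(u_{ss}+|\psi|^2u+\frac12\psi^2\bar u)$. For
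\[
\Phi=e^{i\Theta}A+e^{-i\Theta}B,\qquad\Theta=Ns-N^2t,
\]
we have $\hat{\cal L}\Phi=e^{i\Theta}E_1+e^{-i\Theta}E_2$, where
\begin{align*}
E_1&=A_t+2NA_s-i\left(A_{ss}+|\psi|^2A+\tfrac12\psi^2\bar B\right),\\
E_2&=2iN^2B+B_t-2NB_s-i\left(B_{ss}+|\psi|^2B+\tfrac12\psi^2\bar A\right).
\end{align*}
Say that a function $u$, defined for $0\le t\le t_*$, has order $p$ if it is
supported in the strip $|s+L-2Nt|\le d/2$ and
$|\partial_s^j\partial_t^lu|\le C_{jl}N^lL^{-p}$ for all $j,l$. For
$A=b(s+L-2Nt)$, $B=0$ the errors $E_1,E_2$ have order $0$. If the errors have
order $p$, add to $A$ and $B$, respectively,
\[
-\int_0^tE_1\bigl(s-2N(t-t'),t'\bigr)dt'\qquad\mbox{and}\qquad-\frac{E_2}{2iN^2}.
\]
These corrections have orders $p+1$ and $p+4$, and the new errors have order
$p+1$. After $M$ steps we get a bounded function $\Phi$, supported in the strip,
such that
\begin{equation}\label{test}
|\hat{\cal L}\Phi|\le C\varepsilon/L,\qquad
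\Phi(s,0)=e^{iNs}b(s+L)+e^{-iNs}B(s,0),
\end{equation}
with $B$ of order $4$.

This wave gives a necessary condition for solvability. Let a field from
${\cal F}_n$ have a line whose function $\psi'_0$ satisfies the assumptions of
(\ref{stab}), and let $\eta'$ correspond to a Jacobi field on this line. By
uniqueness, the classical solution produces on this line the solution $\psi'$
of Section 3. For large $L$ the time $t_*$ is less than $1/n$ and lies in the
interval where (\ref{stab}) holds. Since $\eta'$ satisfies (\ref{lin}) with
$\psi'$, we have $|\hat{\cal L}\eta'|\le C\Delta L|\eta'|$ in the strip.
Integration by parts gives the identity
\[
\frac d{dt}\im\int\bar\Phi\eta'ds=
\im\int\left(\overline{\hat{\cal L}\Phi}\,\eta'+\bar\Phi\,\hat{\cal L}\eta'\right)ds .
\]
At $t=t_*$ the function $\Phi$ is supported in $|s|\le1$. Integrating over time
and using (\ref{apriori}) and (\ref{test}), we obtain a condition on the initial
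field alone:
\begin{equation}\label{nec}
\left|\im\int\bar\Phi(s,0)\eta'_0\,ds\right|\le C\max_{|s|\le1}|\eta'_0|
+C\left(\frac\varepsilon L+\Delta L\right)\max_{|s|\le L+1}|\eta'_0| .
\end{equation}

It remains to violate (\ref{nec}). For this we need a displacement which
changes the Jacobi field much more than the line itself. Put $\bh=0$ outside the
box, and inside it
\begin{equation}\label{h}
\bh=\frac\varepsilon\mu\,b(\theta)b(y_1)b(y_2)\sin(\mu y_1)\,
\re\left(\overline{ie^{iN(\theta-L)}}\;\be_0(\theta-L)\right).
\end{equation}
By (\ref{par}), its $C^K$ norm is at most $C/\mu$ and $|D\bh|\le C\varepsilon$.
Differentiation along the lines does not act on $\sin(\mu y_1)$. Hence on every
line of $\Om_0$ the derivatives of $\bh$ up to sixth order are bounded by
$C\varepsilon N^6/\mu=C\varepsilon/L^2$.

The curve $\bg_0(u)+\bh(\bg_0(u))$ is a line of $\Om^{\bh}$. Let $u(s)$ be the
value of the parameter at the arc length $s$, with $u(0)=0$, and choose the frame
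$\be^{\bh}$ within $C\varepsilon/L^2$ of $\be_0$ at $s=0$. The speed of this
curve and the coefficients of its frame equation differ from the unperturbed ones
by $O(\varepsilon/L^2)$, and the frame equation has an orthogonal propagator. The
derivative $\partial_s^j\psi_0^{\bh}$ is expressed through the frame and $j+2$
derivatives of the curve. Therefore $\psi_0^{\bh}$ has four uniformly bounded
derivatives, and
\begin{equation}\label{close}
|u(s)-s|+|\be^{\bh}(s)-\be_0(s)|+
\max_{j\le3}|\partial_s^j(\psi_0^{\bh}-\psi_0)|\le C\frac{\varepsilon}{L^2}\sg .
\end{equation}
Thus we may take $\Delta=C\varepsilon/L^2$.

Up to a tangent vector, $(1+D\bh)\bY_0$ is a Jacobi field on the new line. Since
$(1+D\bh)\bt_0$ is tangent to this line, the normal component is
\[
\eta_0^{\bh}(s)=\bigl[(1+D\bh)\bY_{0\perp}\bigr](u(s))\cdot\be^{\bh}(s).
\]
By (\ref{choice}) and (\ref{close}), it is bounded by $C$ for $|s|\le1$ and by
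$CG$ for $|s|\le L+1$. As $\varepsilon G\ge L$, the right-hand side of
(\ref{nec}) for $\eta'_0=\eta_0^{\bh}$ does not exceed $C\varepsilon G/L$.

To find the left-hand side, note that on the central segment (\ref{h}) gives
\[
(D\bh\,\bY_{0\perp})\cdot\be_0=i\varepsilon G\,b(s+L)e^{iNs}.
\]
All derivatives of $\bY_{0\perp}$ on this segment are $O(G)$, because it obeys a
linear ordinary equation with smooth bounded coefficients. Since
$\varepsilon N\le1$, the first derivative of $(1+D\bh)\bY_{0\perp}$ is also
$O(G)$. Hence, by (\ref{close}), on the support of $\Phi(s,0)$
\[
\eta_0^{\bh}(s)=\eta_0(s)+i\varepsilon G\,b(s+L)e^{iNs}+O(\varepsilon G/L).
\]
After $M$ integrations by parts against $e^{\pm iNs}$, the term $\eta_0$
contributes $O(GN^{-M})$, which is $O(\varepsilon G/L)$. As a result,
\[
\im\int\bar\Phi(s,0)\eta_0^{\bh}\,ds=\varepsilon G\left(\int b^2d\theta+O(1/L)\right).
\]
For large $L$ this contradicts (\ref{nec}), so $\Om^{\bh}$ does not belong to
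${\cal F}_n$.

The contradiction persists for nearby fields. Fix such an $L$ and let $\Om'$
tend to $\Om^{\bh}$ in $C^\infty$. Take the line of $\Om'$ through the same
point, with converging initial values of the frame and of the Jacobi field. Then
$\eta'_0$, $\psi_0'$ and their derivatives converge uniformly on bounded
intervals. The first four derivatives of $\psi'_0$ are controlled on the whole
axis by the maxima of $|(\bt'\cdot\nabla)^j\bt'|$, $j\le5$, over the cell. These
maxima converge to those for $\Om^{\bh}$, which are bounded independently of
$L$. Since $\sg\to\infty$, the assumptions of (\ref{stab}) eventually hold with
$2\Delta$ in place of $\Delta$, and (\ref{nec}) is again violated.

The construction applies to every field of the leaf and to every $K$.
Therefore, for each $n$, the mappings which give a field from ${\cal F}_n$ form
a nowhere dense set. Their union over $n$ is of the first category, and
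statement (B) is proved.

The same argument gives a conclusion outside a fixed leaf. Fields with a
hyperbolic closed line form an open set, on which $G$ grows exponentially. Hence
a generic smooth field of this open set has no classical solution. Such fields
occur arbitrarily close to the uniform one: for $(\delta\sin y,\delta\sin x,1)$
the line $x=y=0$ is hyperbolic for any $\delta\ne0$.

\section{Hyperbolic closed lines}

Let us show, finally, that the assumption of analyticity in (C) is sharp in the
Gevrey scale. Let an analytic field $\Om_0$ have a hyperbolic closed line $\bg_0$
of length $\ell$. On this line there is a nonzero Jacobi field with
$\bY_{0\perp}(s+\ell)=\pm e^{-\lambda\ell}\bY_{0\perp}(s)$, $\lambda>0$. For
$\sigma>1$ consider the Banach space of periodic displacements $\bh$ which vanish
on $\bg_0$, with the norm
\[
\|\bh\|_\sigma=\sup_{\beta,\ba}\,|\partial^\beta\bh(\ba)|/(|\beta|!)^\sigma .
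\]
For $\bh$ in a small ball the field $\Om^{\bh}$ belongs to the Gevrey class of
index $\sigma$, since this class is closed under composition and inversion.

All these fields have the common line $\bg_0$. By uniqueness, their classical
solutions have the same $\bg(s,t)$, $\be(s,t)$ and $\psi(s,t)$ on it. Under the
shift $s\to s+\ell$ the functions $\be$ and $\psi$ are multiplied by a factor
$e^{i\alpha}$, which by (\ref{framet}) does not depend on time. The Jacobi field
with the initial value $\eta_0^{\bh}=\eta_0+(D\bh\,\bY_{0\perp})\cdot\be_0$ is
multiplied, according to (\ref{jac}), by $e^{i\alpha'-\lambda\ell}$, where
$\alpha'$ equals $\alpha$ or $\alpha+\pi$.

Suppose that $\Om^{\bh}$ and $\Om^{\bh'}$ belong to ${\cal F}_n$, and put
$p=e^{\lambda s}(\eta^{\bh}-\eta^{\bh'})$. Then $p(s+\ell)=e^{i\alpha'}p(s)$. By
(\ref{apriori}), $p$ is bounded for $t\le1/n$ by a constant independent of
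$\bh,\bh'$. Equation (\ref{lin}) turns into
\[
p_t=\hat Ap+i(\partial_s^2+\lambda^2)p+\hat Bp,\qquad
\hat A=-2i\lambda\partial_s,\qquad
\hat Bp=i\left(|\psi|^2p+\tfrac12\psi^2\bar p\right).
\]
On functions with this boundary condition, with the scalar product of
$L^2(0,\ell)$, the operators $\hat A$ and $\partial_s^2$ are self-adjoint and
commute, and $\|\hat Bp\|\le C\|p\|$. Following the logarithmic convexity method
\cite{AN}, introduce, for $p\ne0$, the quotient $\Lambda=(\hat Ap,p)/\|p\|^2$.
Direct differentiation gives
\[
\frac{d\Lambda}{dt}=
\frac{2\|(\hat A-\Lambda)p\|^2+2\re((\hat A-\Lambda)p,\hat Bp)}{\|p\|^2}
\ge-\frac{C^2}2,\qquad
\frac{d\ln\|p\|}{dt}\ge\Lambda-C ,
\]
whence
\begin{equation}\label{growth}
\|p(t)\|\ge\|p(0)\|\exp\left[(\Lambda(0)-C')t\right].
\end{equation}

Now we choose displacements with large $\Lambda(0)$. Near $\bg_0$ let $s$ be the
parameter of the nearest point of the line and ${\bf z}$ the displacement from
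that point; both are analytic functions of position. Let $\chi$ be a cutoff of a
Gevrey index $\sigma'\in(1,\sigma)$, supported in this neighbourhood and equal to
one near the line. For positive integers $j$ put
\[
\bh_j=\chi\,\frac{{\bf z}\cdot\bY_{0\perp}(s)}{|\bY_{0\perp}(s)|^2}\,
\re\left(e^{-(\lambda+i\xi_j)s}\,\be_0(s)\right),\qquad
\xi_j=\frac{\alpha'+2\pi j}{\ell}.
\]
This expression is unchanged under $s\to s+\ell$ and vanishes on the line. If
$\bh-\bh'=\bh_j$, then $p(s,0)=e^{i\xi_js}$ and $\Lambda(0)=2\lambda\xi_j$.

The dependence on $j$ enters $\bh_j$ only through the factor
$e^{-2\pi ijs/\ell}$. For large $j$, Cauchy's estimates on polydiscs of radius
$j^{1/\sigma-1}$ bound its derivatives of order $k$ by
\[
k!\,j^{(1-1/\sigma)k}\exp(Cj^{1/\sigma})\le(k!)^\sigma\exp(C'j^{1/\sigma}),
\]
where we used $x^k\le k!\,e^x$ with $x=j^{1/\sigma}$. Since $\sigma'<\sigma$, the
Leibniz rule gives $\|\bh_j\|_\sigma\le C\exp(Cj^{1/\sigma})$.

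If the set of $\bh$ with $\Om^{\bh}\in{\cal F}_n$ were dense in some ball of
radius $\delta$, it would contain pairs $\bh,\bh'$ whose difference is
arbitrarily close to $\delta\bh_j/\|\bh_j\|_\sigma$. For them (\ref{growth})
would give
\[
\ln\|p(1/n)\|\ge\frac{2\lambda\xi_j}{n}-Cj^{1/\sigma}-C .
\]
The right-hand side tends to infinity with $j$, which is impossible because $p$
is bounded. Hence this set is nowhere dense for every $n$. By Baire's theorem
there are arbitrarily small $\bh$ for which $\Om^{\bh}$ has no classical
solution, and statement (D) is proved.

Thus, for smooth periodic fields without zeros, the vortex line representation
integrates (\ref{model}) on a whole leaf if and only if the lines separate at
most as a power of their length, while for analytic fields no condition on the
lines is needed. The solutions constructed are local in time. Their continuation
up to the collapse studied in \cite{KR00}, and the case of fields with zeros,
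have not been considered here.

\end{document}
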